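# The maximal coefficient of ternary cyclotomic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(p)$ be the largest height of $\Phi_{pqr}$ over all primes $r>q>p$. We give an exact formula for $M(p)$, valid for every odd prime $p$. It implies $M(p)\le 2p/3-\sqrt{(p-9)/18}$ for $p\ge 11$, $p\ne19$, and the constant $18$ is best possible.

## 1. Introduction

Let $A(n)$ be the largest absolute value of a coefficient of $\Phi_n$. Let $p$ be an odd prime and let $q,r>p$ be distinct primes. Define integers $0<a,b<p/2$ by
$$qa\equiv\pm1,\qquad rb\equiv\pm1\pmod p,$$
and label $q,r$ so that $a\le b$.

### Known results

- Bzdęga [4] proved $A(pqr)\le\min(2a+b,\,p-b)$.
- Zhao and Zhang [13] proved $A(pqr)\le (p+b)/2$, and hence $A(pqr)\le 2p/3$, when both $q$ and $r$ are at distance more than $(p-1)/3$ from $p\mathbb Z$. They deduced $M(7)=4$.
- The best general upper bound is $M(p)\le 2p/3$. It was conjectured by Gallot and Moree [7] and proved by Juran, Moree, Riekert, Schmitz and Völlmecke [8], following a preprint of Zhao and Zhang [14].
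- Lower bounds are given in [7], [10] and [5]. By [5], $M(p)>2p/3-3p^{3/4}\log p$ for all $p$, and $M(p)>2p/3-c\sqrt p$ for some $c$ and infinitely many $p$.
- The known values are $M(p)=2,3,4,7,8,12$ for $p=3,5,7,11,13,19$; see [8]. Duda [6] gave an algorithm for $M(p)$, but it involves $\Phi_n$ with $n=O(p^{21})$.

The authors of [8] call finding a formula or an efficient algorithm for $M(p)$ the biggest open problem on ternary cyclotomic polynomials. They also conjecture that $2p/3-M(p)\to\infty$, and that $M(p)>2p/3-1$ only for the six primes above.

### New results

For $1\le a\le b<p/2$ put
$$H(a,b)=\begin{cases}\min(a+b,\ p-b)&\text{if } ab\equiv\pm1\pmod p,\\ \min(a+\lceil p/3\rceil,\ p-b)&\text{if } 3ab\equiv\pm1\pmod p,\\ 0&\text{otherwise.}\end{cases}$$
The first two cases correspond to $qr\equiv\pm1$ and $qr\equiv\pm3\pmod p$.

**Theorem 1.** For every odd prime $p$,
$$M(p)=\max_{1\le a\le b<p/2}H(a,b).$$

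Thus $M(p)$ can be computed with $O(p)$ modular inversions. The first new values are:

| $p$ | 17 | 23 | 29 | 31 | 37 | 41 | 43 | 47 |
|---|---|---|---|---|---|---|---|---|
| $M(p)$ | 10 | 14 | 18 | 19 | 22 | 26 | 26 | 29 |
| $(a,b)$ | (5,7) | (5,9) | (8,11) | (8,9) | (8,14) | (11,15) | (11,13) | (13,18) |

The main step is the following bound.

**Theorem 2.** If $p\ge11$, then $A(pqr)\le\max\big(H(a,b),\lceil 7p/12\rceil\big)$. In particular, $A(pqr)\le\lceil7p/12\rceil$ unless $qr\equiv\pm1$ or $\pm3\pmod p$.

Both conjectures quoted from [8] follow.

**Corollary 3.** For every prime $p\ge11$ other than $19$,
$$M(p)\le \frac{2p}3-\sqrt{\frac{p-9}{18}}.$$
We have $M(p)>2p/3-1$ exactly for the odd primes $3,5,7,11,13,19$. Moreover,
$$\liminf_{p\to\infty}\frac{2p/3-M(p)}{\sqrt p}=\frac1{\sqrt{18}}.$$

The proofs do not use the bound $M(p)\le 2p/3$. We write a coefficient as a sum along an arithmetic progression in a two-dimensional torus. A large coefficient forces the progression to visit a certain rectangle very often. Sumset estimates and the geometry of lattice polygons then show that these visits lie on one line.

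We use Pick's theorem and two classical facts about convex lattice polygons.

* **(S)** (Scott [12]) A polygon with $i\ge1$ interior lattice points has at most $2i+7$ boundary lattice points.
* **(R)** (see Rabinowitz [11]) A polygon with no interior lattice point either lies between two adjacent parallel lattice lines, or is a triangle containing exactly six lattice points.

## 2. A formula for the coefficients

This section recasts the approach of Bachman [2] and Bzdęga [4]. The signed shifts used below also appear in [3]. We write $[\,\cdot\,]$ for the indicator of a statement.

Each integer $n$ can be written uniquely as
$$n=x_nqr+y_npr+z_npq-F_n\,pqr,\qquad 0\le x_n<p,\quad 0\le y_n<q,\quad 0\le z_n<r.$$
For $-(p+q+r)<n<pqr$ we have $F_n\in\{0,1,2\}$. Put $\chi(n)=[F_n=0]$. Since
$$\Phi_{pqr}(x)\equiv\frac{(1+x+\dots+x^{p-1})(1-x^q)(1-x^r)}{(1-x^{qr})(1-x^{pr})(1-x^{pq})}\pmod{x^{pqr}},$$
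the coefficient of $x^k$, for $0\le k<pqr$, is
$$\sum_{k-p<n\le k}\big(\chi(n)-\chi(n-r)-\chi(n-q)+\chi(n-q-r)\big).$$

Let $qa\equiv\varepsilon$ and $rb\equiv\varepsilon'\pmod p$, with $\varepsilon,\varepsilon'\in\{\pm1\}$. Shift the range of summation by $-r$ if $\varepsilon=-1$, and by $-q$ if $\varepsilon'=-1$. This gives a set $I$ of $p$ consecutive integers such that the coefficient equals $\varepsilon\varepsilon'\sum_{n\in I}c_n$, where
$$c_n=\chi(n)-\chi(n-\varepsilon r)-\chi(n-\varepsilon' q)+\chi(n-\varepsilon r-\varepsilon' q).$$

Let $\bar n$ be the midpoint of $I$. For $n\in I$ define
$$U_n=\frac pq\Big(q-y_n-\frac12\Big),\qquad V_n=\frac pr\Big(r-z_n-\frac12\Big)+\frac{n-\bar n}{qr},\qquad T=\frac{\bar n}{qr}+\frac p{2q}+\frac p{2r}.$$
The points $P_n=(U_n,V_n)$ lie in $(0,p)^2$ and form an arithmetic progression modulo $p$. They satisfy
$$U_n+V_n=x_n-T+(2-F_n)p.$$
Let $X_n\in[b,b+p)$ be congruent to $x_n$ modulo $p$, and put
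$$S_n=X_n-T,\qquad W_n=\frac{U_n+V_n-S_n}{p},\qquad \eta_n=[U_n<a],\qquad \zeta_n=[V_n<b].$$
Thus $W_n=2-F_n-[x_n<b]$. The $X_n$ take each integer value in $[b,b+p)$ exactly once. Put $L=p-a-b$.

**Lemma 4.** Divide $I$ into four zones according to $X_n$. Then $c_n$ is given by the following table, which also defines the *good* indices.

| zone | range of $X_n$ | size | $n$ is good if | $c_n$ |
|---|---|---|---|---|
| $Z_-$ | $[b,a+b)$ | $a$ | $W_n=(1-\eta_n)(1-\zeta_n)$ | $0$ if good, otherwise $-1$ |
| $Z_0$ | $[a+b,p)$ | $L$ | $\eta_n=\zeta_n=1$ | $1$ if good, otherwise $0$ |
| $Z_+$ | $[p,p+a)$ | $a$ | $W_n=1-\eta_n\zeta_n$ | $1$ if good, otherwise $0$ |
| $Z_*$ | $[p+a,p+b)$ | $b-a$ | never | $-\eta_n(1-\zeta_n)$ |

Every good $n\in Z_0$ has $W_n=0$.

*Proof.* We omit the index $n$. Subtracting $\varepsilon r$ from $n$ subtracts $a$ from $x$ modulo $p$, adds $a'=(qa-\varepsilon)/p$ to $y$ modulo $q$, and fixes $z$. Also $y+a'\ge q$ if and only if $U<a$. The analogous statements hold for $\varepsilon'q$ and $V$, because $|n-\bar n|/(qr)<1/(2r)$. Hence the values of $F$ at the four arguments in $c_n$ are
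$$F,\qquad F+[x<a]-\eta,\qquad F+[x<b]-\zeta,\qquad F+[x<a+b]-\eta-\zeta .$$
All four lie in $\{0,1,2\}$, which gives the following.

- In $Z_-$: if $\eta=\zeta=0$, then $F\le1$ and $c=-[F=0]$. Otherwise $F\ge1$ and $c=-[F=1]$.
- In $Z_0$: the terms cancel unless $\eta=\zeta=1$, in which case $F=2$ and $c=1$.
- In $Z_+$: $c=[F=1]$ if $\eta=\zeta=1$, and $c=[F=0]$ otherwise.
- In $Z_*$: the terms cancel unless $(\eta,\zeta)=(1,0)$, in which case $F=1$ and $c=-1$. ∎

## 3. Constructions

Fix $1\le a\le b<p/2$. A *configuration* consists of a real number $T\in(0,p)$ and, for $0\le i<p$, integers $X_i\in[b,b+p)$ and points $P_i=(U_i,V_i)\in(0,p)^2$, such that:

- modulo $p$, the $X_i$ form an arithmetic progression with difference $ab$ or $-ab$;
- modulo $p$, the $P_i$ form an arithmetic progression;
- $U_i+V_i\equiv X_i-T\pmod p$, $U_i\ne a$ and $V_i\ne b$.

Its *value* is $\sum c_i$, with $c_i$ defined by the table in Lemma 4.

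**Lemma 5.** The value of any configuration is a coefficient of $\Phi_{pqr}$ for some primes $r>q>p$.

*Proof.* Reversing the indices if necessary, assume the difference is $ab$. Take a large prime $q$ with $qa\equiv1\pmod p$. Choose integers $y,y'$ with $q\nmid y'$ such that, modulo $p$, the numbers $-py/q$ and $-py'/q$ are within $p/q$ of $U_0$ and $U_1-U_0$ respectively. By Dirichlet's theorem there is a prime $r>q$ with $rb\equiv1\pmod p$ and $pry'\equiv1\pmod q$.

Choose $n_0$ with $x_{n_0}\equiv X_0\pmod p$, $y_{n_0}\equiv y\pmod q$ and $|n_0-Tqr|\le pq$. For large $q$, the number $k=n_0+p-1$ lies in $[0,pqr)$. The data attached to $k$ in Section 2 satisfy $X_{n_0+i}=X_i$. As $q\to\infty$, the attached $T$ and $U_{n_0+i}$ tend to the given $T$ and $U_i$, and therefore $V_{n_0+i}\to V_i$. So for large $q$ all the quantities $\eta,\zeta,W$ agree with those of the configuration. ∎

**Proposition 6.** We have $M(p)\ge H(a,b)$ if $ab\equiv\pm1\pmod p$. The same holds if $3ab\equiv\pm1\pmod p$ and $a>p/6$.

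The examples of Moree and Roşu [10] belong to the first of these two classes.

*Proof.* **The case $ab\equiv\pm1$.** Take $T=b-\frac12$ and $t_i=i-T$, and let
$$X_i\equiv i,\qquad P_i\equiv\frac{t_i}{a+b}\,(a,b)\pmod p.$$
For $i<b$ we have $\eta_i=\zeta_i=0$ and $W_i=1$. So all of $Z_+$ is good, and $Z_*$ contributes $0$. For $i\ge b$ we have $W_i=0$ and $\eta_i=\zeta_i=[t_i<a+b]$. So all of $Z_-$ is good, as are $\min(b,L)$ indices of $Z_0$. The value is $a+\min(b,L)=H(a,b)$.

**The case $3ab\equiv\pm1$.** Put $\ell=p/3$ and
$$\tau_i=\frac13\Big(i-\frac{p-1}2\Big),\qquad u_i=\frac{a+\tau_i}2,\qquad v_i=\frac{b+\tau_i}2.$$
Since $|\tau_i|<\ell/2<a\le b<3\ell/2$, we have
$$\max(0,a-\ell)<u_i<\min(a,\ell),\qquad \max(0,b-\ell)<v_i<\min(b,\ell).$$
Define $\kappa_i\in\{-1,0,1\}$ by $3\mid i+\kappa_ip$, and put
$$P_i\equiv(u_i,v_i)-\kappa_i(\ell,\ell)\pmod p,\qquad S_i'=u_i+v_i+\kappa_i\ell.$$
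The $P_i$ form an arithmetic progression modulo $p$. If $\kappa_i=0$, then $\eta_i=\zeta_i=1$ and $U_i+V_i=S_i'$. Otherwise $\eta_i=\zeta_i=0$ and $U_i+V_i=S'_i+p$.

Up to an additive constant, $S'_i=(i+\kappa_ip)/3$. These are $p$ consecutive integers, and modulo $p$ they form a progression with difference $3^{-1}\equiv\pm ab$. In increasing order they fall into three blocks $\kappa=-1,0,1$. The blocks have sizes $n_-,\lceil p/3\rceil,n_+$, with $|n_--n_+|\le1$.

Choose an integer $z\in[0,b-a]$ such that $a+z-n_-$ and $b-z-n_+$ differ by at most $1$. Choose $T$ so that the numbers $S_i'+T$ are $b-z,\dots,b-z+p-1$, and let $X_i\equiv S_i'+T$. Then $S_i=S'_i$ outside $Z_*$.

In the order of $S'$, the zone $Z_0$ is preceded by $a+z$ indices and followed by $b-z$ indices. By the choice of $z$, one of $Z_0$ and the middle block contains the other. An index in both has $0<S_i<a+b\le X_i<p$, so $0<T<p$.

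All of $Z_-\cup Z_+$ is good, $Z_*$ contributes $0$, and $\min(\lceil p/3\rceil,L)$ indices of $Z_0$ are good. The value is $H(a,b)$. ∎

## 4. Proof of Theorem 2

Let $p\ge11$ and suppose that $A=A(pqr)>\lceil7p/12\rceil$. We must prove $A\le H(a,b)$. Apply Section 2 to a coefficient of absolute value $A$. Since $\sum c_n\ge-b>-p/2$, we have $A=\sum c_n$. The odd integer $\Delta=2A-p$ satisfies
$$\Delta\ge\frac{p+13}6>\frac p6+2.\tag{1}$$

### 4.1. Preliminaries

Let $G$ be the set of good indices in $Z_0$, and put $g=|G|$. Call an index *bad* if it is not good, and let $\nu$ be the number of bad indices in $I$. Let $\beta$ be the number of bad indices in $Z_-\cup Z_+$ plus the number of $n\in Z_*$ with $c_n=-1$. Lemma 4 gives
$$A=g+a-\beta,\qquad \Delta=g-(L-g)-(b-a)-2\beta\le g-\nu-\beta.\tag{2}$$
In particular, $G$ is not empty.

Put $R=(0,a)\times(0,b)$. For $n\in G$ we have $P_n\in R$ and $S_n=U_n+V_n$. Let $J\subset(0,a+b)$ be the smallest closed interval containing $S_n$ for all $n\in G$. A *hole* is an index $n\notin G$ with $S_n\in J$. Holes are bad and lie in $Z_0$. Let $h$ be their number, and put $N=g+h$, so that $J$ has length $N-1$. Then
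$$N\le\min(a+b,L)\le\frac{p-1}2,\qquad A\le a+g\le p-b-h.\tag{3}$$
By (1)–(3), $g-h\ge\Delta>N/3+2$. Hence
$$g>2h+3.\tag{4}$$

From now on, indices are ordered by the value of $S_n$.

**Lemma 7.** Let $B\ge2$. The set $G$ cannot be split into $s\ge2$ successive groups, each of size at most $B$, with at least $B-1$ holes between successive groups.

*Proof.* Otherwise $g\le sB\le2(s-1)(B-1)+2\le2h+2$, contrary to (4). ∎

Call $n\in I$ *blocked* if, for some $(u,v)\in R$ with $u+v\in J$,
$$P_n\equiv(u+p/2,\,v)\quad\text{or}\quad P_n\equiv(u,\,v+p/2)\pmod p.$$

**Lemma 8.**

(a) If $n$ is good, and either $W_n=0$ or $\eta_n+\zeta_n\ge1$, then $0<S_n<a+b$.

(b) A blocked index $n$ is bad and has $S_n\notin J$.

(c) If $n,n'\in G$, $n-n'$ is even and $S_n-S_{n'}$ is odd, then $(n+n')/2$ is blocked.

*Proof.* (a) If $n\in Z_-$, then $W_n=0$ in either case, so $0<S_n<\min J$. If $n\in Z_0\cup Z_+$ and $W_n=0$, then $P_n\in R$ and $S_n=U_n+V_n$. If $n\in Z_+$ and $W_n=1$, then $\max J<S_n=U_n+V_n-p<b$.

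(b) Since $a,b<p/2$, the defining congruence is an equality. So $\eta_n+\zeta_n=1$ and $U_n+V_n=u+v+p/2$. As $J$ has length less than $p/2$, we get $S_n\notin J$, and thus $n\notin G$. If $n\in Z_-$ were good, then $S_n=u+v+p/2>\min J$, which is impossible. If $n\in Z_+$ were good, then $S_n=u+v-p/2<\max J$, which is also impossible.

(c) Let $n''=(n+n')/2$ and $(u,v)=(P_n+P_{n'})/2$. Modulo $p$, each coordinate of $P_{n''}-(u,v)$ is $0$ or $p/2$. Their sum is congruent to $S_{n''}-(S_n+S_{n'})/2$, which is not an integer. So exactly one coordinate is $p/2$. ∎

The differences of the points $Q_n=(n,S_n)$ lie in the lattice
$$\Lambda=\{(d,D)\in\mathbb Z^2:\ d\equiv qrD\pmod p\},$$
which has covolume $p$. We may relabel the indices by $n\mapsto-n$ whenever convenient. This only replaces $qr$ by $-qr$ in $\Lambda$.

By (4), two elements of $G$ have $S$-values differing by $1$. Let $(m,1)$ be the corresponding difference of points $Q_n$. After relabelling we have $0<m<p$, and $m\equiv\pm qr\pmod p$.

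Whenever $S_n$ increases by $1$, the index $n$ changes by $m$ or by $m-p$. Cut $I$ into *arcs* at the steps $m-p$. Every arc has at most $\lceil p/m\rceil$ elements. Every arc other than the first and last is a full residue class modulo $m$ in $I$, so it has at least $\lceil p/m\rceil-1$ elements. By Lemma 7, either $G$ lies in one arc or $G$ meets two successive arcs.

### 4.2. The case where $G$ lies in one arc

Let $(\lambda,1-\lambda)$ be the difference of the points $P_n$ for the adjacent pair just chosen. Along the arc, every step changes $P_n$ by this vector modulo $p$.

We first show that $h=0$. Let $B\ge2$ be the length of a longest run of adjacent elements of $G$. Within a run, each increment of $U$ lies in $(-a,a)$ and so equals $\lambda$. Thus $(B-1)|\lambda|<a$.

Suppose two successive elements of $G$ are at $S$-distance $D\ge2$. Their $U$-difference is congruent to $D\lambda$. It cannot equal $D\lambda$, since convexity of $R$ would then put the intermediate indices in $G$. So $D|\lambda|>p-a>a$, which gives $D\ge B$. Lemma 7 now shows that $h=0$.

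Hence on the whole arc $P_n\equiv(u(S_n),v(S_n))\pmod p$, where $u,v$ are affine functions with slopes $\lambda,1-\lambda$. They satisfy $u(t)+v(t)=t$, and $(u(t),v(t))\in R$ for all real $t\in J$.

Since $m(g-1)\le p-1$ and $g\ge\Delta$, we have $m\le5$. If $m$ is even, Lemma 8 gives $g-1$ blocked indices. Then $\Delta\le1$ by (2), a contradiction. Three values of $m$ remain.

**The case $m=3$.** Here $g\le\lceil p/3\rceil$, so (3) gives $A\le H(a,b)$.

**The case $m=1$.** By (3), it suffices to prove $A\le a+b$. If $\lambda\le0$ then $g\le b$, and if $\lambda\ge1$ then $g\le a$. In both cases we are done, so assume $0<\lambda<1$. There are at most two arcs, so the arc containing $G$ contains $Z_+$ or $Z_-$.

- If it contains $Z_+$, then $u,v>0$ on $Z_+$. Hence $W_n\le0$ there.
- If it contains $Z_-$, then $u<a$ and $v<b$ on $Z_-$. There, $\eta_n=\zeta_n=0$ forces $U_n\ge u+p$ and $V_n\ge v+p$, and so $W_n\ge2$.

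In either case every good index of that zone has $W_n=0$. By Lemma 8(a), these indices and $G$ together number at most $a+b$. They also number at least $g+a-\beta=A$. So $A\le a+b$.

**The case $m=5$.** We show that this is impossible. Put $\ell=p/5$. We have $5\ell/6+2<\Delta\le g<\ell+1$ and $g\le L\le g+\nu$. Together with (2), this gives
$$\nu<\frac\ell6-1,\qquad |L-\ell|<\frac\ell6,\qquad b\ge\frac{p-L}2>2\ell-\frac\ell{12}.\tag{5}$$
Remove an interval of length $\ell/12$ from each end of $J$. The remaining interval $J'$ has length $g-1-\ell/6>2\ell/3$.

The common difference of the $P_n$ is $(\lambda,1-\lambda)/5+\theta$, where $5\theta\equiv0\pmod p$. Its coordinate sum is an integer modulo $p$, so the coordinate sum of $\theta$ is nonzero modulo $p$. Hence the group generated by $\theta$ has a generator $\ell(j,1-j)$ with $j\in\{-1,0,1,2,3\}$.

Write $G=\{n_0,n_0+5,\dots,n_0+5(g-1)\}$, and attach to an index $n$ the parameter $t=\min J+(n-n_0)/5$. For each $\kappa\in\{\pm1,\pm2\}$ there is a residue class of $n$ modulo $5$, disjoint from $G$, on which
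$$P_n\equiv(u(t),v(t))+\kappa\ell\,(j,1-j)\pmod p.$$
The parameters $t$ in this class are spaced by $1$.

Suppose such an $n$ is good and $t\in J'$. By (5), $t+\kappa\ell$ is within distance less than $b$ of $J$. Since $n\notin G\cup Z_*$, it follows that $S_n=t+\kappa\ell$, with $n\in Z_+$ if $\kappa>0$ and $n\in Z_-$ if $\kappa<0$. By Lemma 4, some point
$$(x,y)=(u(t),v(t))+\ell\,(i,\kappa-i),\qquad i\equiv\kappa j\pmod 5,$$
then satisfies
$$\begin{aligned}&(x<a,\ y<b)\ \text{ or }\ (x<0,\ y<p)&&\text{if }\kappa>0,\\ &(x>0,\ y>0)\ \text{ or }\ (x>a,\ y>b-p)&&\text{if }\kappa<0.\end{aligned}$$
The map $(x,y)\mapsto(a-x,b-y)$ exchanges these two lines.

Recall that $a,b<5\ell/2$. For $\kappa=2$, the first alternative requires $i\in\{0,1,2\}$ and the second requires $i\in\{-1,-2\}$. For $\kappa=1$, they require $-1\le i\le2$ and $-3\le i\le-1$ respectively. We obtain the following necessary conditions for $n$ to be good.

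| $j$ | $\kappa=2$ | $\kappa=-2$ | $\kappa=1$ | $\kappa=-1$ |
|---|---|---|---|---|
| $0,1,3$ | $t<a+b-2\ell$ | $t>2\ell$ | none | none |
| $2$ | $u<\ell$ | $u>a-\ell$ | $v<\ell$, if $a\le2\ell$ | $v>b-\ell$, if $a\le2\ell$ |
| $-1$ | $v<\ell$ | $v>b-\ell$ | $u<\ell$, if $b\le2\ell$ | $u>a-\ell$, if $b\le2\ell$ |

In the last two rows, the first two conditions are incompatible when the proviso fails. So in every row, a real $t$ satisfying all the conditions lies between $2\ell$ and $a+b-2\ell=3\ell-L$. By (5), this range has length less than $\ell/6$.

Each condition is an affine inequality in $t$, so it fails on an initial or a final segment of $J'$. Therefore one condition fails on an interval of length greater than $\frac12(2\ell/3-\ell/6)=\ell/4$. This produces at least $\ell/4-1$ bad indices, contrary to (5).

### 4.3. The case where $G$ meets two successive arcs

We show that this case is impossible. The differences of the points $Q_n$, $n\in G$, include $(m,1)$ and a vector $(mD-p,D)$. Hence they generate $\Lambda$.

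**Step 1: $G$ has few holes, and $a<p/4$.** Classify the elements of $G$ by the parities of $n$ and $X_n$. Since $\Lambda$ maps onto $(\mathbb Z/2)^2$, at least three of the four classes occur. Let $\mu$ be the number of blocked indices. We use Lemma 8(c) and the inequality $|Y+Y'|\ge|Y|+|Y'|-1$ for finite nonempty sets of integers.

If all four classes occur, take the more frequent parity of $n$. This gives $\mu\ge g/2-1$.

If exactly three occur, then for one parity of $X_n$ all the corresponding $n\in G$ have the same parity. There are at least $g-\lceil N/2\rceil\ge(g-h-1)/2$ of them. Some element of $G$ has that parity of $n$ and the other parity of $X_n$. So $\mu\ge(g-h-1)/2$.

In both cases $\mu\ge(g-h)/2-1$. Since $\nu\ge h+\mu$, (2) gives
$$g-h\ge2\Delta-2+2\beta,\qquad a=A-g+\beta\le\frac{p-3\Delta}2+2<\frac p4.\tag{6}$$
In particular $g-h\ge(p+7)/3\ge(2N+8)/3$, so
$$g\ge5h+8.\tag{7}$$

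**Step 2: $U_n$ is an affine function of $Q_n$ on $G$.** A finite set $Y\subset\mathbb R^3$ that is not contained in a plane satisfies
$$|Y+Y+Y+Y|\ge20|Y|-45.\tag{8}$$
This is a case of the Matolcsi–Ruzsa extension [9] of Freiman's lemma, and we recall a proof. Start with a tetrahedron spanned by four points of $Y$ and containing no others. It gives $35$ sums. Add the other points one at a time, always making the new convex hull minimal under inclusion. Each new point $y$ lies strictly beyond a facet of the previous hull. Take three affinely independent points $y_1,y_2,y_3$ of the previous set on that facet. The $20$ sums of $y$ and three elements of $\{y,y_1,y_2,y_3\}$ are distinct and new. This proves (8).

Take $Y=\{(n,S_n,U_n):n\in G\}$. In a fourfold sum, the second coordinate takes at most $4N-3$ values. Each value determines the first coordinate modulo $p$, which leaves at most four possibilities. The two extreme values leave only one. The first coordinate determines the third, because $4a<p$. So there are at most $16N-18$ sums.

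If $Y$ were not planar, (8) would give $g\le4h+6$, contrary to (7). Since the points $Q_n$, $n\in G$, are not collinear, there is an affine function
$$\tilde U(n,S)=\alpha n+jS+\text{const}$$
with $\tilde U(Q_n)=U_n$ on $G$.

Let $\gamma$ be the common difference of the $U_n$ modulo $p$. The congruence $\alpha d+jD\equiv\gamma d\pmod p$ holds on a generating set of $\Lambda$, and hence on all of $\Lambda$. Taking $(d,D)=(0,p)$ shows that $j\in\mathbb Z$. With $\tilde V=S-\tilde U$, we also get
$$P_n\equiv\big(\tilde U(Q_n),\tilde V(Q_n)\big)\pmod p\qquad\text{for all }n\in I.\tag{9}$$

**Step 3: $G$ lies on two lines.** Let $K$ be the convex hull of $\{Q_n:n\in G\}$, and let $\Gamma$ be the coset of $\Lambda$ containing the $Q_n$. On $K$ we have $(\tilde U,\tilde V)\in R$ and $S\in J$. By (9), $K\cap\Gamma=\{Q_n:n\in G\}$.

Exactly one of $j$ and $1-j$ is odd. So (9) also shows that $n$ is blocked for every point $(n,S)$ of $K\cap(\Gamma+(0,p/2))$. Different such points have different $n$. Let $\mu'$ be their number.

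Let $\partial$ be the number of points of $\Gamma$ on the boundary of $K$. Apply Pick's theorem to $\Gamma$, and to $\Gamma\cup(\Gamma+(0,p/2))$, which has covolume $p/2$. Subtracting gives
$$\mu'\ge\frac{\operatorname{area}K}{p}=g-\frac\partial2-1\ge\frac g2-1.\tag{10}$$
Since $\Delta\le g-h-\mu'$, it follows that
$$g\ge2\Delta+2h-2.\tag{11}$$

If $K$ had an interior point in $\Gamma$, then (S) would give $\partial\le(2g+7)/3$. We would then have
$$\Delta\le g-\mu'\le\frac\partial2+1\le\frac{2g+13}6\le\frac{p+12}6,$$
contrary to (1). So $K$ has no interior lattice point.

Since $g\ge8$, (R) shows that $G=G'\cup G''$, where $G'$ and $G''$ correspond to nonempty runs of consecutive lattice points on two adjacent parallel lines. Let $(e,f)$ be the primitive vector of $\Lambda$ along these lines. The $S_n$ are distinct, so we may take $f>0$. Adjacency means that every vector $(d,D)$ from $G'$ to $G''$ satisfies $eD-fd=\pm p$, with a fixed sign. The longer run gives $f(g/2-1)\le g+h-1$. By (7), $f\le2$.

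**Step 4: $f=2$ is impossible.** If $f=2$, the $S$-values on $G'$ differ from those on $G''$ by odd integers. There are at least $g-h-1$ numbers $s$ such that both $s$ and $s+1$ are $S$-values on $G$. Let $s_1$ and $s_2$ be the least and the greatest of them. Then all of $s_1,s_1+1,\dots,s_2+1$ are $S$-values on $G$.

Let $D$ be the odd one of $s_2-s_1$ and $s_2-s_1-1$. By (6) and (1),
$$D\ge g-h-3\ge2\Delta-5>a.$$
Of the two pairs with $S$-values $(s_1,s_1+D)$ and $(s_1+1,s_1+1+D)$, one goes from $G'$ to $G''$ and the other from $G''$ to $G'$. Their difference vectors $(d,D)$ and $(d',D)$ therefore satisfy $|d-d'|=p$. As $|d|,|d'|<p$, the vector $(0,D)$ is a convex combination of them. Hence $|j|D<a$ and $|1-j|D<b$. It follows that $j=0$ and $b\ge g-h-2$.

Since $j=0$, the $\mu'$ blocked indices from Step 3 have $(\eta_n,\zeta_n)=(1,0)$. Each is counted by $\beta$ unless it lies in $Z_0$, and at most $L-N$ of them lie in $Z_0$. By (2), (10) and (11),
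$$A\le g+a-\Big(\frac g2-1\Big)+L-N=p-b-h-\frac g2+1\le p-\frac{3g}2+3\le p-3\Delta+6<\frac p2.$$
This is a contradiction.

**Step 5: $f=1$ is impossible.** After relabelling, $e>0$. We have $e(g/2-1)\le p-1$, and $g/2-1>p/6$ by (11). So $e\le5$.

The runs $G'$ and $G''$ are separated by the $h$ holes, and we let $G'$ be the earlier one. The vectors from $G'$ to $G''$ are $(eD-p,D)$ for $D_0\le D\le D_1$, where $D_0=h+1$ and $D_1=N-1$. (The other sign is excluded because differences of indices are less than $p$.) From (11), (1) and $N<p/2<3\Delta-6$ we get
$$N\ge2\Delta+3h-2,\qquad 3h<\Delta-4,\qquad D_0<\frac p{18}+\frac13<\frac p{10}.\tag{12}$$

*Suppose $j\in\{0,1\}$.* Then $\tilde U$ or $\tilde V$ depends only on $n$. Two elements of $G$ differ, as integers, by $p-eD_0$. By (9), every integer $n$ between them has $\eta_n+\zeta_n\ge1$. So at most $eD_0-1\le5h+4$ indices have $\eta_n=\zeta_n=0$.

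By Lemma 8(a), and because holes are bad, at most $a+b-h$ of the other indices are good. There are at least $g+2a-\beta=A+a$ good indices in all. Hence $A\le b+4h+4$. Adding $A\le p-b-h$ gives $\Delta\le3h+4$, contrary to (12).

*Suppose $j\notin\{0,1\}$.* Put $\ell=p/e\ge p/5>D_0$ and $\alpha'=\alpha e$. The increments of $\tilde U$ and $\tilde V$ along $(eD-p,D)$ are
$$x(D)=jD+\alpha'(D-\ell),\qquad y(D)=(1-j)D-\alpha'(D-\ell).$$
For all real $D,D'\in[D_0,D_1]$, convexity gives
$$|x(D)|+|y(D')|<a+b\le p-N.\tag{13}$$
Interchanging $x$ and $y$ replaces $(j,\alpha')$ by $(1-j,-\alpha')$, so we may assume $j\le-1$.

If $D_1\le2\ell-D_0$, then $|D_1-\ell|\le\ell-D_0$, and therefore
$$|x(D_0)|+|y(D_1)|\ge(1+|j|)D_1-|j|D_0\ge2D_1-D_0.$$
Now (13) gives $3N<p+h+3$. But $3N\ge6\Delta+9h-6>p+9h+6$ by (12), a contradiction.

If $D_1>2\ell-D_0$, apply (13) to
$$y(2\ell-D_0)-x(D_0)=2\ell-D_0-2j\ell\ge4\ell-D_0.$$
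Since $N>2\ell-D_0$, we obtain $p>6\ell-2D_0\ge6p/5-2D_0$. So $D_0>p/10$, contrary to (12).

Thus $G$ lies in one arc, and Section 4.2 gives $A\le H(a,b)$. This proves Theorem 2. ∎

## 5. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* For $p=3,5,7$, the maximum of $H$ is $2,3,4$ respectively. These are the known values of $M(p)$.

Let $p\ge11$. We claim that $\max H\ge\lceil7p/12\rceil$. For $p=11$ and $p=13$, take $(a,b)=(3,4)$ and $(3,3)$ respectively. For $p\ge17$, choose the signs so that
$$a=\frac{p\pm1}4,\qquad b=\frac{p\pm4}3$$
are integers. Then $a\le b<p/2$ and $3ab\equiv\pm1\pmod p$. Moreover,
$$a+\Big\lceil\frac p3\Big\rceil\ge\frac{p-1}4+\frac{p+1}3>\frac{7p}{12},\qquad p-b\ge\frac{2p-4}3>\frac{7p}{12}.$$
This proves the claim, so Theorem 2 gives $M(p)\le\max H$.

A maximizing pair with $3ab\equiv\pm1$ has $a>7p/12-(p+2)/3>p/6$. So Proposition 6 applies to every maximizing pair and gives $M(p)\ge\max H$. ∎

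*Proof of Corollary 3.* Let $p\ge11$ and $E=2p-3M(p)$. Take a maximizing pair $(a,b)$, and put $s=3a-p$ and $t=3b-p$. Then $s\le t$, $3\nmid st$ and $st\equiv9ab\pmod p$.

If $ab\equiv\pm1$, then $E=\max(t,-s-t)$. So $|t|\le E$ and $|s|\le2E$. Since $p$ divides one of the nonzero integers $st\pm9$, we get $p\le2E^2+9$.

If $3ab\equiv\pm1$, put $\delta=3\lceil p/3\rceil-p\in\{1,2\}$. Then $E=\max(t,-s-\delta)$ and $E\equiv\delta\pmod3$. So $|s|,|t|\le E+\delta$. Since $p$ divides one of the nonzero integers $st\pm3$, we get $p\le(E+\delta)^2+3$. As $p\ge11$, either $E\ge4$, or $E=2$ and $p\in\{13,19\}$. This gives $p\le2E^2+9$ except when $p=19$.

The stated inequality follows. It implies $E\ge3$ for $p>19$. For $p=17$ it gives $E\ge2$, and then $E\ge4$ because $E\equiv2p\pmod 3$. Together with the known values, this proves the second assertion.

For the last assertion we use the following case of a theorem of Assing, Blomer and Li [1, Theorem 2.1], in which $\Lambda$ now denotes the von Mangoldt function. Uniformly for $Q\le x^{1/2}$,
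$$\sum_{\substack{\sigma\le Q\\ \sigma\equiv1\ (3)}}\Bigg(\sum_{\substack{n\le x,\ n\equiv2\ (3)\\ n\equiv9\ (\sigma)}}\Lambda(n)-\frac1{\varphi(3\sigma)}\sum_{\substack{n\le x\\ (n,3\sigma)=1}}\Lambda(n)\Bigg)\ll\frac x{\log x}.$$
Fix a small $\epsilon>0$. By taking differences, restrict to $Q<\sigma\le(1+\epsilon)Q$ and $(2-\epsilon)Q^2<n\le2Q^2$. The main term is $\gg_\epsilon Q^2$, while proper prime powers contribute at most $Q^{1+o(1)}$. So for every large $Q$ there is a prime $p=\sigma\tau+9$ in this range with $\sigma\equiv1$ and $p\equiv\tau\equiv2\pmod3$. It satisfies $\tau<2\sigma$.

Put $a=(p-\tau)/3$ and $b=(p+\sigma)/3$. Then $ab\equiv1\pmod p$ and $H(a,b)=(2p-\sigma)/3$. Hence
$$\frac{2p}3-M(p)\le\frac\sigma3\le\frac{1+\epsilon}{3\sqrt{2-\epsilon}}\,\sqrt p.$$
Letting $\epsilon\to0$ completes the proof. ∎
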